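# Plaquette dynamics and lattice QED from a Fermi–Hubbard model in state-dependent optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a two-component Fermi–Hubbard model with real, state-dependent tunneling can simulate U(1) lattice gauge theory with staggered fermions and a magnetic plaquette term, in any spatial dimension $d\ge2$. The plaquette term can have any strength relative to the matter hopping. Gauss' law reduces the much larger lower-order processes to a mass shift, and Fermi statistics supplies the staggered phases of Dirac fermions. With one well per link we obtain the spin-1/2 quantum link model. With $2S$ wells per link we obtain untruncated Kogut–Susskind electrodynamics at any coupling, with error $O(1/S)$. In both cases we prove bounds on local observables that are independent of the system size, and show that gauge violations vanish faster than any power of the expansion parameter.

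## I. Introduction

The real-time evolution of gauge fields coupled to fermions is largely inaccessible to Monte Carlo methods. Hamiltonian lattice gauge theories [1] and their finite-dimensional versions, quantum link models (QLMs) [2], have therefore become central targets for quantum simulation [3]. Optical-lattice experiments have progressed from long chains [4] to two-dimensional systems with thousands of sites [5].

Surace, Fromholz, Darkwah Oppong, Dalmonte and Aidelsburger [6] showed how alkaline-earth-like atoms can realize a spin-1/2 QLM with fermionic matter in one and two dimensions. Their model has no magnetic (plaquette) term, and this term remains very small in the non-Abelian sequel [7]. Bose–Hubbard proposals have reached two dimensions [8], spin-1 links [9] and three dimensions [10], but with bosonic matter and without a plaquette term. Reference [10] names larger link spin, a plaquette term and fermionic matter as the next steps. The plaquette term is needed at weak coupling and for two-dimensional string motion, as seen numerically [11] and on a digital processor [12].

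Ring exchange has long been proposed for cold atoms [13] and has been observed on isolated plaquettes [14,15]. Analog schemes with magnetic terms also exist for more elaborate platforms: Bose–Fermi mixtures with engineered spin-dependent collisions [16], mixtures with auxiliary particles that circle each plaquette virtually [17], and spinor condensates [18]. To our knowledge, none comes with an error bound for an extended system. In a plain Hubbard model, the obstacle is that ring exchange arises at fourth order [19], underneath much larger second-order interactions.

In this work we remove that obstacle within the architecture of Ref. [6]. If the link wells around a vertex are all coupled with the same amplitude, the unwanted terms depend only on the total flux through that vertex, which Gauss' law fixes. A related cancellation is known in quantum spin ice [20]. We obtain a QLM with fermions and a freely tunable plaquette term, and then the untruncated theory, including in $3+1$ dimensions. The error analysis adapts normal-form methods from prethermalization and adiabatic theory [21,22]. All results are analytic and start from the lattice Hamiltonian. We do not compute band structures.

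## II. Quantum link model and lattice QED

We work on a periodic hypercubic lattice of dimension $d\ge2$ and even side $L\ge6$, with $\hbar=1$. The target Hamiltonian is

$$
\begin{aligned}
H_{\rm LGT}={}&-w\sum_{\langle rr'\rangle}\eta_{rr'}\big(\psi_r^\dagger\,\mathcal U_{rr'}\psi_{r'}+{\rm H.c.}\big)+m\sum_r s_rn_r\\
&+g\sum_{\langle rr'\rangle}E_{rr'}^2-J\sum_\square\big(\mathcal U_\square+{\rm H.c.}\big).
\end{aligned}\tag{1}
$$

Here $n_r=\psi_r^\dagger\psi_r$ is the fermion number and $s_r=(-1)^{r_1+\dots+r_d}$. The link operators obey $E_{r'r}=-E_{rr'}$, $\mathcal U_{r'r}=\mathcal U_{rr'}^\dagger$ and $[E_{rr'},\mathcal U_{rr'}]=\mathcal U_{rr'}$. Their oriented product around a plaquette is $\mathcal U_\square$. The staggered phase on a link in direction $k$ is $\eta=(-1)^{r_1+\dots+r_{k-1}}$, and its product around any plaquette is $-1$.

We write $H_{\rm QLM}$ for spin-1/2 links, where $\mathcal U=\sigma^+$ and the electric term is constant. We write $H_{\rm KS}$ for the Kogut–Susskind theory, where $E\in\mathbb Z$ and $\mathcal U$ is unitary.

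Physical states satisfy Gauss' law,

$$
\sum_{r'\sim r}E_{rr'}=q_r,\qquad q_r=n_r-\frac{1-s_r}{2}.\tag{2}
$$

Since $q_r\in\{0,s_r\}$, they also satisfy

$$
q_r^3=q_r,\qquad \sum_r q_r=0,\qquad 2\sum_r n_rq_r=\sum_r q_r^2=\sum_r s_rn_r+{\rm const}.\tag{3}
$$

## III. Quantum simulation

### A. Optical lattice

Following Ref. [6], we use spin-polarized fermions in two electronic states, one assigned to even vertices and the other to odd vertices. Each vertex has a matter well. Each link has $N=2S$ wells, with $N=1$ until Sec. VI.

*Block* $r$ consists of the matter well at $r$ and the $M=2dN$ wells on the adjacent links. The state-dependent potential confines every atom to its block. A link well belongs to two blocks and can hold one atom from each.

### B. Lattice Hamiltonian

Let $\psi_r$ and $a_{r,i}$ annihilate an atom of block $r$ in the matter well and in link well $i$. We set $n_{r,i}=a_{r,i}^\dagger a_{r,i}$ and $B_r=\sum_i a_{r,i}$. The Hamiltonian is

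$$
\begin{aligned}
H_{\rm latt}={}&\sum_r\Big[\delta_rn_r-t_r(\psi_r^\dagger B_r+{\rm H.c.})-\gamma_rB_r^\dagger B_r\Big]\\
&+\mu\sum_r s_rn_r+UN_d+H_D+H_W .
\end{aligned}\tag{4}
$$

For a well $i$ on the link $rr'$, define $\Pi_i=a_{r,i}a_{r',i}$ and $\Gamma_i=\psi_ra_{r',i}+a_{r,i}\psi_{r'}$. Then

$$
\begin{gathered}
N_d=\sum_i\Pi_i^\dagger\Pi_i,\qquad H_D=D\sum_i(\Pi_i^\dagger\Gamma_i+{\rm H.c.}),\\
H_W=W\sum_i(n_rn_{r',i}+n_{r'}n_{r,i}).
\end{gathered}\tag{5}
$$

Thus $U>0$ is the on-site repulsion, $D$ is density-assisted tunneling, and $W$ is an interaction between adjacent wells. The amplitude $\gamma_r$ describes direct tunneling among the link wells of a block. For $N=1$ and $\gamma_r=W=0$, Eq. (4) is the lattice model of Ref. [6] without its small longer-range terms.

We parametrize the single-particle part by its normal modes:

$$
\begin{gathered}
\delta_r=\Delta\cos^2\theta-M\kappa_r\sin^2\theta,\qquad
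t_r=\frac{\Delta+M\kappa_r}{\sqrt M}\sin\theta\cos\theta,\\
\gamma_r=\kappa_r\cos^2\theta-\frac{\Delta}{M}\sin^2\theta .
\end{gathered}\tag{6}
$$

Here $\theta$ is the mixing angle between matter and link orbitals, and $\Delta$ is the energy of the dressed matter orbital. The amplitude $\kappa_r=\pm\kappa$ is the total tunneling between link wells, direct or mediated by the matter well.

For a small parameter $\lambda$ and a fixed constant $c$, we assume

$$
\begin{gathered}
N\kappa\le c\lambda U,\qquad |\theta|\le c\lambda^2,\qquad |\mu|,|D|,|W|\le c\lambda^2U,\\
\text{and either}\quad\Delta=U/2\quad\text{or}\quad\Delta\ge U/\lambda .
\end{gathered}\tag{7}
$$

### C. Mapping to the quantum link model

The block populations $Q_r=n_r+k_r$, with $k_r=\sum_i n_{r,i}$, are exactly conserved. We choose

$$
Q_r=dN+\frac{1-s_r}{2},\qquad\text{so that}\qquad k_r=\frac M2-q_r .\tag{8}
$$

The link atoms act as rishons [23]:

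$$
E_{rr'}=\frac12\sum_{i\in rr'}(n_{r',i}-n_{r,i}),\qquad
S^+_{rr'}=\sum_{i\in rr'}\sigma_i^+,\qquad \sigma_i^+=a_{r',i}^\dagger a_{r,i}.\tag{9}
$$

Let $\mathcal G$ be the space of states that satisfy Eq. (8), have one atom in every link well, and have maximal spin $S$ on every link. On $\mathcal G$, Eq. (8) is Gauss' law, so $\mathcal G$ is the physical space of the spin-$S$ link model. We call an empty or doubly occupied link well a *defect*.

### D. Plaquette term

Take $N=1$ and $\kappa_r=\kappa=\lambda U$. In Appendix B we show that the complete effective Hamiltonian on $\mathcal G$ through order $\lambda^4$ is, up to a constant,

$$
H_{\rm eff}=H_{\rm QLM}+V\sum_{\langle rr'\rangle}q_rq_{r'} .\tag{10}
$$

Its couplings are

$$
J=\frac{20\kappa^4}{U^3},\qquad V=\frac{2\kappa^2}{U^2}\Big(\frac{\kappa^2}{U}-W\Big),\tag{11}
$$

$$
w=|w_0|,\qquad w_0=U\xi^2-2D\xi+\frac{(D-U\xi)^2}{\Delta-U},\qquad \xi=\frac{\theta}{\sqrt M},\tag{12}
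$$

$$
m=\mu+\frac{\kappa^2}{U}+\frac{W+w_0}{2}+(5+4d-6d^2)\frac{\kappa^4}{U^3}-2d\,\frac{\kappa^2W}{U^2}.\tag{13}
$$

These couplings can be set one after another: $\kappa$ fixes $J$, $\theta$ fixes $w$, and $\mu$ fixes $m$. Every prescribed pair of ratios $w/J$ and $m/J$ is compatible with Eq. (7). The only additional interaction is $V$. It equals $J/10$ for $W=0$ and vanishes for $W=\kappa^2/U$, where $H_{\rm eff}$ is exactly $H_{\rm QLM}$.

In terms of $S^+$, the matter hopping has a uniform sign, while Fermi statistics makes the ring-exchange coefficient positive. The identification $\mathcal U_{rr'}={\rm sgn}(w_0)\,\eta_{rr'}S^+_{rr'}$ then produces both the staggered phases and the negative magnetic term of Eq. (1). This echoes the preference of half-filled fermions for flux $\pi$ [24]. The laser-assisted tunneling suggested for these phases in Ref. [6] is not needed.

## IV. Experimental implementation

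### A. Parameter regimes

There are two ways to obtain equal tunneling among the link wells.

The first uses only the bonds already present in Ref. [6]. Setting $\gamma_r=0$ means $2d\kappa=\Delta\tan^2\theta$, so that the matter well mediates the tunneling. For $D=0$, to leading order,

$$
J\simeq\frac{20\,t^8}{\delta^4U^3},\qquad w\simeq\frac{Ut^2}{\delta^2},\qquad \frac{\delta}{U}\simeq\frac{1}{20\lambda^3}\,\frac Jw .\tag{14}
$$

For any fixed $J/w>0$ and small $\lambda$, this satisfies the second alternative in Eq. (7). At the operating point $\delta=U/2$ of Ref. [6], by contrast, $J/w=O((t/U)^6)$. The far-detuned regime is slow: $\lambda=1/8$ and $J/w=1/2$ give $J\approx0.004\,t$.

The second keeps $\Delta=U/2$ and uses direct tunneling $\gamma\simeq\kappa$. In two dimensions with lattice spacing $a$, one candidate geometry displaces the $x$-link wells from the $y$-link wells by $a/\sqrt2$ out of the plane. The four link wells of a block then form a regular tetrahedron.

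With the value $U/h=2.16$ kHz of Ref. [6] and $\kappa/h=270$ Hz, Eq. (11) gives $J/h\approx10.5$ Hz, and $V$ vanishes at $W/h\approx34$ Hz. This $J$ is comparable to the matter hopping of 20 Hz reported there. These numbers are leading-order estimates, and we have not bounded the corrections at $\lambda=1/8$.

### B. Initial state and switching

For $N=1$, electric-field configurations are Fock states and can be prepared as in Ref. [6] with the tunneling off. The tunneling is then switched on smoothly, to avoid creating mobile defects. In Eq. (6) we replace

$$
\kappa_r\to f^2\kappa_r,\qquad \tan\theta\to f\tan\theta ,\tag{15}
$$

which preserves the condition $\gamma_r=0$ when it is imposed.

The function $f$ rises from 0 to 1 in a time $1/(\lambda U)$, with a fixed smooth profile whose derivatives all vanish at both ends. It stays at 1 for a time $\tau$ and is ramped down in the same way before measurement. Each ramp lasts only a fraction $O(\lambda^3)$ of $1/J$, and the Hamiltonian is static in between.

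## V. Real-time dynamics

### A. Local observables and gauge invariance

Let $O$ be a bounded gauge-invariant observable of fixed range. We extend it by zero to local atomic states outside the link model, and write $\langle O\rangle_{\rm latt}$ for its value at the end of the protocol.

Assume $N=1$, $\kappa_r=\lambda U$ and Eq. (7), and tune $\mu$ so that $|m|\le c\lambda^4U$. For all sufficiently small $\lambda$, every initial state in $\mathcal G$ and every $\tau\ge0$, we prove in Appendix C that

$$
\Big|\langle O\rangle_{\rm latt}-\big\langle e^{iH_{\rm eff}\tau}Oe^{-iH_{\rm eff}\tau}\big\rangle\Big|\le C\,\|O\|\,\lambda\,(1+J\tau)^{d+1}.\tag{16}
$$

Moreover, for every integer $p$, the probability of finding a defect in a given well obeys

$$
P_{\rm defect}\le C_p\,\lambda^p\,(1+J\tau)^{d+1}.\tag{17}
$$

Since $Q_r$ is conserved, Gauss' law can fail only next to a defect. The constants and the threshold on $\lambda$ depend only on $d$, $c$, the ramp profile, the range of $O$ and $p$. They do not depend on $L$ or on the initial state.

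### B. Disorder

The same proof covers on-site disorder of strength $\varepsilon\le c\lambda^4U$, which enters as an extra fourth-order term. It adds $C\|O\|(\varepsilon/J)(1+J\tau)^{d+1}$ to Eq. (16) and leaves Eq. (17) intact. Tunneling between blocks, higher bands and atom loss lie outside Eq. (4) and are not covered.

## VI. The untruncated model

We now take $N=2S$ with integer $S$, and set $D=W=0$, so that the only interaction is on site. The two species are given opposite tunneling signs, $\kappa_r=s_r\kappa$. Exchange between the wells of one link then produces a positive electric energy $g=2\kappa^2/U$. Ring exchange is collectively enhanced to $J=20\kappa^4S^4/U^3$, so it can compete with $g$ even as $S\kappa/U\to0$.

Given any $g,J>0$, $w\ge0$ and real $m$, we choose

$$
\begin{gathered}
U=\frac{5g^2S^4}{J},\qquad \kappa=\sqrt{\frac{gU}{2}},\qquad \Delta=\frac U2,\qquad \theta^2=\frac{4dw}{U},\\
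\mu=m-\kappa-\frac{\kappa^2}{U}+4d(2d+3)\frac{S^2\kappa^3}{U^2}.
\end{gathered}\tag{18}
$$

These values satisfy Eq. (7) with $\lambda=1/S$. We identify the spin states with the rotor states $|E|\le S$, with phases such that $-\eta S^+$ has nonnegative matrix elements.

Take any physical initial state supported on $|E|\le S$, and let $\mathcal E$ be the largest initial value of $\langle E_{rr'}^2\rangle^{1/2}$ over all links. For all sufficiently large $S$ and all $\tau\ge0$,

$$
\Big|\langle O\rangle_{\rm latt}-\big\langle e^{iH_{\rm KS}\tau}Oe^{-iH_{\rm KS}\tau}\big\rangle\Big|\le \frac{C\,\|O\|\,(1+\mathcal E)}{S}\,(1+J\tau)^{d+2},\tag{19}
$$

and Eq. (17) holds as well. The constants now also depend on $w/J$, $m/J$ and $g/J$, but not on $L$ or $S$.

This construction is a proof of principle. It requires uniform tunneling among $4dS$ wells, symmetric (Dicke) initial states on the links, and a ratio $U/J$ that grows as $S^4$.

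## VII. Conclusions

A two-component Fermi–Hubbard model can generate every term of lattice QED, including the magnetic energy and the Dirac phases. With one well per link it yields the spin-1/2 QLM at any ratio of plaquette to hopping strength. With many wells per link it converges to the untruncated theory. Both statements hold in any dimension $d\ge2$, with local errors that are uniform in the volume.

The bounds are asymptotic, and we have not evaluated their constants. The next step toward an experiment is a Wannier-function study like that of Ref. [6] for the tetrahedral geometry, including the interactions between link wells that Eq. (4) omits.

## References

1. J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).
2. S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B **492**, 455 (1997).
3. J. C. Halimeh, M. Aidelsburger, F. Grusdt, P. Hauke, and B. Yang, Nat. Phys. **21**, 25 (2025).
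4. B. Yang *et al.*, Nature **587**, 392 (2020).
5. S. Karch *et al.*, arXiv:2604.24744.
6. F. M. Surace, P. Fromholz, N. Darkwah Oppong, M. Dalmonte, and M. Aidelsburger, PRX Quantum **4**, 020330 (2023); arXiv:2301.03474.
7. F. M. Surace, P. Fromholz, F. Scazza, and M. Dalmonte, arXiv:2310.08643.
8. J. Osborne, I. P. McCulloch, B. Yang, P. Hauke, and J. C. Halimeh, Commun. Phys. **8**, 273 (2025).
9. P. Majcen *et al.*, arXiv:2602.04948.
10. S. Orlando, G.-X. Su, B. Yang, and J. C. Halimeh, arXiv:2601.04345.
11. Y. Tian *et al.*, arXiv:2508.05736.
12. R. Joshi *et al.*, arXiv:2604.07436.
13. H. P. Büchler *et al.*, Phys. Rev. Lett. **95**, 040402 (2005).
14. H.-N. Dai *et al.*, Nat. Phys. **13**, 1195 (2017).
15. A. A. Geim *et al.*, arXiv:2602.18555.
16. E. Zohar, J. I. Cirac, and B. Reznik, Phys. Rev. Lett. **110**, 055302 (2013).
17. E. Zohar, J. I. Cirac, and B. Reznik, Phys. Rev. A **88**, 023617 (2013).
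18. R. Ott, T. V. Zache, F. Jendrzejewski, and J. Berges, Phys. Rev. Lett. **127**, 130504 (2021).
19. M. Takahashi, J. Phys. C **10**, 1289 (1977); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).
20. M. Hermele, M. P. A. Fisher, and L. Balents, Phys. Rev. B **69**, 064404 (2004).
21. D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
22. S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).
23. R. Brower, S. Chandrasekharan, and U.-J. Wiese, Phys. Rev. D **60**, 094502 (1999).
24. E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).
25. C. Bloch, Nucl. Phys. **6**, 329 (1958).
26. B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019); Contemp. Math. **717**, 93 (2018).
27. Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum **6**, 816 (2022).

## Appendix A: Decoupling of the gauge-invariant sector

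In this appendix $U=1$, and $\theta$ and $\kappa_r$ denote their instantaneous values during the protocol.

### 1. Local sums

A *local sum* is an operator $Z=\sum_xZ_x$, with $x$ running over vertices, in which each $Z_x$

- acts within distance $\rho$ of $x$;
- commutes with every $Q_r$, and is therefore even in the fermion operators;
- is invariant under relabeling the wells of any link;
- changes $N_d$, $N_m=\sum_rn_r$ and each $E_{rr'}$ by at most $\rho$.

Here $\rho$ is independent of $L$, $N$ and $\lambda$. The sum has *order* $j$ if $Z_x$ and each of its derivatives with respect to the slow time $\lambda\times{\rm time}$ have norm $O(\lambda^j)$, uniformly in $x$, $L$ and $N$. The commutator of local sums is a local sum, and their orders add. A time derivative raises the order by one.

### 2. Normal modes of the blocks

Let $K_r=(\psi_r^\dagger B_r-B_r^\dagger\psi_r)/\sqrt M$ and $R=\exp(\theta\sum_rK_r)$. Then

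$$
\begin{aligned}
R^\dagger\psi_rR&=\cos\theta\,\psi_r+\sin\theta\,B_r/\sqrt M,\\
R^\dagger a_{r,i}R&=a_{r,i}+(\cos\theta-1)B_r/M-\sin\theta\,\psi_r/\sqrt M .
\end{aligned}\tag{A1}
$$

By Eq. (6), the square bracket in Eq. (4) becomes

$$
\Delta n_r-\kappa_rB_r^\dagger B_r=(\Delta+\kappa_r)n_r+T_r-\kappa_rQ_r,\qquad
T_r=-\kappa_r\sum_{i\ne j}a_{r,j}^\dagger a_{r,i}.
$$

The $Q_r$ term contributes only a phase and is dropped. Equation (A1) also gives $R^\dagger\Pi_iR=\Pi_i-\xi\Gamma_i+O(\theta^2)$. The rotated state therefore evolves under $\tilde H=H_0+H_1+H_2+H_3+H_4+H_6$, where

$$
\begin{aligned}
H_0&=UN_d+\Delta N_m,\\
H_1&=T+F,\qquad T=\sum_rT_r,\qquad F=\sum_r(\kappa_r+s_r\mu)n_r,\\
H_2&=H_W+X,\qquad X=(D-U\xi)\sum_i(\Pi_i^\dagger\Gamma_i+{\rm H.c.}),\\
H_3&=-i\dot\theta\sum_rK_r .
\end{aligned}\tag{A2}
$$

The term $H_4$ collects the $\theta^2$ part of the rotated $UN_d$ and the parts linear in $\theta$ of the rotated $D$, $W$ and $\mu$ terms. The term $H_6$ is the Taylor remainder.

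For $j\ge1$, $H_j$ is a local sum of order $j$, uniformly in $N$. Indeed, $\|T_r\|\le M\kappa$ and $\|K_r\|=1$. The doublon number of a link has norm $N$, but it enters only through commutators with $K_r$ and $K_{r'}$. Each of these changes it by at most one, so its commutator with each has norm at most 2. Rotated terms remain at most quartic in the modes of two blocks, so $\rho$ stays bounded.

### 3. Normal form

Every local sum splits into components $Z_\omega$ with $[H_0,Z_\omega]=\omega Z_\omega$. The frequencies are $\omega=aU+b\Delta$, where the integers $|a|,|b|\le\rho$ are the changes of $N_d$ and $N_m$. Each $(a,b)$ component is an average over on-site phase rotations, so its support and norm do not increase. For small $\lambda$, both alternatives in Eq. (7) give $|\omega|\ge1/2$ whenever $\omega\ne0$.

Components with $\omega=0$ preserve $\mathcal G$. Let $N_h$ count empty link wells. At fixed $Q_r$ we have $N_m=L^d/2+N_h-N_d$, and hence

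$$
H_0=E_0+(U-\Delta)N_d+\Delta N_h ,
$$

where $E_0$ is the value of $H_0$ on $\mathcal G$. For $\Delta=U/2$, only defect-free states have energy $E_0$. For $\Delta\ge U/\lambda$, the condition $\omega=0$ forces $a=b=0$, so again no defect is created. Permutation invariance preserves the maximal link spin.

Fix $n$ and apply the unitary $e^{A}$, with $A=\sum_{j=1}^nA_j$. The new Hamiltonian is

$$
H'=e^A\tilde He^{-A}+i\int_0^1du\;e^{uA}\dot Ae^{-uA}.
$$

Its part of order $j$ is $[A_j,H_0]+Z_j$, where $Z_j$ is a Hermitian local sum of order $j$ determined by $\tilde H$ and $A_1,\dots,A_{j-1}$. We choose recursively

$$
A_j=\sum_{\omega\ne0}\frac{(Z_j)_\omega}{\omega},\qquad H^{(j)}=(Z_j)_{\omega=0}.
$$

Each $A_j$ is anti-Hermitian and of order $j$, and it cancels the components of $Z_j$ with $\omega\ne0$. Taylor's formula with integral remainder gives the exact identity

$$
H'=H_0+\sum_{j=1}^nH^{(j)}+\mathcal R_n .\tag{A3}
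$$

Here $\mathcal R_n$ is a finite sum of averages, over $u\in[0,1]$, of operators $e^{uA}Ze^{-uA}$ with $Z$ a local sum of order $n+1$.

The operator $A$ depends only on the instantaneous values of $f$ and its derivatives. For $f\equiv0$, all terms of $\tilde H$ commute with $H_0$. Hence $A=0$ and $R=1$ at both ends of the protocol, and $H'$ generates the same final state as $H_{\rm latt}$ up to a phase.

## Appendix B: Perturbation theory of the lattice Hamiltonian

We evaluate $H^{(1)},\dots,H^{(4)}$ on $\mathcal G$ during the static stage, where $H_3=0$.

### 1. General formula

Let $P$ project on $\mathcal G$, and let $G=(1-P)/(E_0-H_0)$. By Appendix A, $G$ is well defined on all states reached at these orders.

As a formal series, $\Omega=e^{-A}P$ intertwines $\tilde H$ with the effective Hamiltonian. The latter is therefore $(P\Omega)^{-1}H_B(P\Omega)$, where $H_B=P\tilde H\Omega(P\Omega)^{-1}$ is Bloch's Hamiltonian [25]. Because $PAP=0$, the series $P\Omega-P$ starts at second order.

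Through third order, $P\Omega$ and $H_B$ contain at most three hops $T$. They contain no $X$, since a single $X$ changes $N_m$. A process with $j$ hops that returns to $\mathcal G$ touches at most $j$ wells and leaves every $n_r$ unchanged. Its change of electric field is thus divergence-free and supported on at most $j$ links. This change vanishes for $j\le3$, and for $j=4$ it is either zero or a plaquette loop.

All these low-order terms are consequently diagonal and commute. The similarity transformation has no effect through fourth order, and Bloch's expansion gives

$$
\begin{aligned}
H^{(1)}&=PFP,\qquad H^{(2)}=P(H_W+TGT)P,\qquad H^{(3)}=PTGTGTP,\\
H^{(4)}&=P\big(H_4+XGX+TGH_WGT+TGTGTGT-TG^2TH^{(2)}\big)P .
\end{aligned}\tag{B1}
$$

We used $PTP=0$ and the fact that $F$ commutes with $H_0$, $T$ and $H_W$.

### 2. Matter hopping

Since $\Pi_iP=0$, we have $PH_4P=(U\xi^2-2D\xi)\sum_iP\Gamma_i^\dagger\Gamma_iP$. The $W$ and $\mu$ parts of $H_4$ change $N_m$ and drop out.

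Acting on $\mathcal G$, the operator $X$ moves a matter atom onto an occupied link well, at energy cost $U-\Delta$. Thus $PXGXP=(D-U\xi)^2(\Delta-U)^{-1}\sum_iP\Gamma_i^\dagger\Gamma_iP$. The two terms add up to

$$
w_0\sum_i\Gamma_i^\dagger\Gamma_i=-w_0\sum_{\langle rr'\rangle}\big(\psi_r^\dagger S^+_{rr'}\psi_{r'}+{\rm H.c.}\big)+w_0\sum_rn_r(M-k_r),\tag{B2}
$$

with $w_0$ given by Eq. (12) for every $N$. By Eqs. (3) and (8), the last term is a mass shift $w_0/2$. Likewise $PH_WP=W\sum_rn_r(M-k_r)$ is a mass shift $W/2$.

### 3. Hops within one block

If only $T_r$ acts, the other species is static. The atoms of block $r$ are then free fermions that fill $k_r$ wells of energy 0 and leave $M-k_r$ wells of energy $U$ empty. Only the two uniform superpositions of these wells are coupled. Their splitting is $U-2\kappa_rq_r$ and their coupling is $-\kappa_r\sqrt{p_r}$, where $p_r=k_r(M-k_r)=M^2/4-q_r^2$. The energy shift is

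$$
\begin{aligned}
&\tfrac12\Big[U-2\kappa_rq_r-\sqrt{(U-2\kappa_rq_r)^2+4\kappa_r^2p_r}\Big]\\
&\qquad=-\frac{\kappa_r^2}{U}p_r-\frac{2\kappa_r^3}{U^2}p_rq_r+\frac{\kappa_r^4}{U^3}\big(p_r^2-4p_rq_r^2\big)+\dots
\end{aligned}\tag{B3}
$$

It depends on the gauge field only through $q_r$.

### 4. Two blocks at second and third order

In any other process of these orders, some block $r'$ contributes exactly one hop. As no electric field changes, this hop connects two wells $j\to i$ of the same link $rr'$. Block $r$ must then move an atom from $i$ to $j$. We use

$$
(a_{r',i}^\dagger a_{r',j})(a_{r,j}^\dagger a_{r,i})=-\sigma_i^+\sigma_j^-,\qquad
\sum_{i\ne j}\sigma_i^+\sigma_j^-=S^2-E_{rr'}^2 .
$$

At second order there are two orderings of the hops, which give

$$
\frac2U\sum_{\langle rr'\rangle}\kappa_r\kappa_{r'}\big(S^2-E_{rr'}^2\big).\tag{B4}
$$

At third order, block $r$ uses an intermediate well $k$. The two orderings of its hops add up to $a_{r,j}^\dagger a_{r,i}(1-2n_{r,k})$. The hop of block $r'$ can be inserted in three positions, and both energy denominators are always $-U$. Finally, $\sum_{k\ne i,j}(1-2n_{r,k})=M-2k_r=2q_r$. The result is

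$$
\frac{6}{U^2}\sum_r\sum_{r'\sim r}\kappa_r^2\kappa_{r'}\,q_r\big(S^2-E_{rr'}^2\big).\tag{B5}
$$

Both (B4) and (B5) vanish for $N=1$.

### 5. Ring exchange

A flip of the plaquette $1234$ requires one hop in each corner block and uses one well on each link. Label these wells $12,23,34,41$. The four hops commute, and their product is

$$
(a_{1,41}^\dagger a_{1,12})(a_{2,12}^\dagger a_{2,23})(a_{3,23}^\dagger a_{3,34})(a_{4,34}^\dagger a_{4,41})=-\sigma^+_{12}\sigma^+_{23}\sigma^+_{34}\sigma^+_{41}.
$$

There is one doublon after the first hop and after the third. After the second hop there is one doublon if the first two corners are adjacent (16 orderings), and two if they are opposite (8 orderings). The denominators sum to $-(16+8/2)/U^3$. In both designs $\kappa_1\kappa_2\kappa_3\kappa_4=\kappa^4$. Summing over wells gives

$$
+\frac{20\kappa^4}{U^3}\sum_\square\big(S^+_{12}S^+_{23}S^+_{34}S^+_{41}+{\rm H.c.}\big).\tag{B6}
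$$

### 6. Remaining terms for $N=1$

Here $p_r=d^2-q_r^2$. By Eq. (3), the sum of (B3) over $r$ is a mass shift $\kappa^2/U+(5-6d^2)\kappa^4/U^3$. Its third-order part is proportional to $\sum_rq_r=0$.

Every other diagonal four-hop process performs and undoes one hop in each of two blocks. Let $E_2$ be the energy cost when both hops have been made. By Eq. (B1), such a pair contributes

$$
\kappa^4\Big(-\frac{4}{U^2E_2}+\frac{2}{U^3}\Big).
$$

This vanishes for hops on disjoint wells, where $E_2=2U$. It equals $-2\kappa^4/U^3$ if one hop empties the shared well and the other refills it, since then $E_2=U$.

The shared well holds an atom of block $r$ when $E_{rr'}=-1/2$, and an atom of block $r'$ otherwise. The number of contributing pairs on the link is therefore

$$
\begin{aligned}
&(\tfrac12-E_{rr'})(d+q_r)(d-q_{r'})+(\tfrac12+E_{rr'})(d-q_r)(d+q_{r'})\\
&\qquad=d^2-q_rq_{r'}-2dE_{rr'}(q_r-q_{r'}).
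\end{aligned}
$$

Gauss' law gives $\sum_{\langle rr'\rangle}E_{rr'}(q_r-q_{r'})=\sum_rq_r^2$. Up to a constant, the total is

$$
\frac{2\kappa^4}{U^3}\Big(\sum_{\langle rr'\rangle}q_rq_{r'}+2d\sum_rq_r^2\Big).\tag{B7}
$$

The terms of $H^{(4)}$ that contain $H_W$ equal $\kappa^2/U^2$ times the change of $H_W$, summed over all allowed hops. In block $r'$, the well $i$ on the link $rr'$ is the target of $(1-n_{r',i})k_{r'}$ hops and the source of $n_{r',i}(2d-k_{r'})$ hops. The difference is $-q_{r'}-2dE_{rr'}$. Using Eqs. (2) and (3), we find

$$
-\frac{\kappa^2W}{U^2}\sum_r\sum_{r'\sim r}n_r(q_{r'}+2dE_{rr'})
=-\frac{2\kappa^2W}{U^2}\Big(\sum_{\langle rr'\rangle}q_rq_{r'}+d\sum_rq_r^2\Big).\tag{B8}
$$

Adding $PFP=\mu\sum_rs_rn_r+{\rm const}$, the term $PH_WP$, and Eqs. (B2), (B3) and (B6)–(B8) proves Eqs. (10)–(13).

### 7. Remaining terms for large $S$

Now take the parameters (18). Equation (B4) gives $g\sum E^2$. Equations (B2) and (B6) give the hopping and plaquette terms of Eq. (1), with $\mathcal U$ replaced by $-\eta S^+/S$ and with $w_0=-w/S$.

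The third-order parts of (B3) and (B5) add up to

$$
-\frac{\kappa^3}{U^2}\sum_rs_rq_r\Big[4d(2d+3)S^2-2-6\sum_{r'\sim r}E_{rr'}^2\Big].\tag{B9}
$$

Together with $F$ and the second-order part of (B3), the $S^2$ term gives the mass $m$. Four differences from $H_{\rm KS}$ remain.

(i) The rest of (B9). Since $\kappa^3/U^2=O(J/S^2)$ and $|E|\le S$, each local term is at most $CJ(1+\sum|E|)/S$, where the sum runs over nearby links.

(ii) The mass shift $w_0/2=O(J/S)$.

(iii) The diagonal four-hop terms. In Appendix A these arise from nested commutators, so they involve connected clusters of at most four wells. By inclusion–exclusion, a sum over $j$ distinct wells of a link is a polynomial of degree at most $j$ in $S$ and the collective spin operators. Each local diagonal term is therefore $\kappa^4/U^3=J/(20S^4)$ times a fixed polynomial of degree at most four in $S$ and the nearby fields. After subtracting its value at $E=0$, it is at most $CJ\sum|E|/S$.

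(iv) The difference between $-\eta S^+/S$ and $\mathcal U$. For $|E|\le S$, the inequality $|\sqrt x-1|\le|x-1|$ gives

$$
\Big|\frac{\sqrt{(S\mp E)(S\pm E+1)}}{S}-1\Big|\le\frac{1+2|E|}{S}.
$$

For a plaquette we replace the four bounded factors one at a time.

Through fourth order, the effective Hamiltonian is thus $H_{\rm KS}+\sum_xY_x+{\rm const}$, with Hermitian finite-range terms that obey

$$
\|Y_x\phi\|\le\frac{CJ}{S}\Big(1+\max_{rr'}\|E_{rr'}\phi\|\Big)\tag{B10}
$$

for every unit vector $\phi\in\mathcal G$.

## Appendix C: Error bounds

### 1. Locality estimate

We use the Lieb–Robinson bound in the following form [26]. Let a possibly time-dependent Hamiltonian consist of arbitrary on-site terms and finite-range terms of norm at most $v$, all even in the fermion operators. Evolve an even local observable $O$ for a time $s$. Then, for every $\ell$, the result $O(s)$ is within $C\|O\|e^{Cv|s|-\ell}$ of an even operator supported within distance $\ell$ of $O$. The constant does not depend on the volume, the local dimension or the on-site terms.

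Suppose the operators $Y_x$ are Hermitian, even and of finite range, with $\|Y_x\phi\|\le y$. Then $|\langle\phi|[Y_x,O(s)]|\phi\rangle|$ is at most $2y\|O\|$, and it decays exponentially outside the light cone. Summing over $x$,

$$
\sum_x\big|\langle\phi|[Y_x,O(s)]|\phi\rangle\big|\le Cy\,\|O\|\,(1+v|s|)^d .\tag{C1}
$$

By Duhamel's formula, adding $\sum_xY_x$ to the Hamiltonian changes the final value of $\langle O\rangle$ by at most the time integral of the left side. In that integral, $\phi$ evolves with the perturbed Hamiltonian and $O$ with the unperturbed one.

### 2. The remainder and gauge invariance

We first compare $H'$ with $H'-\mathcal R_n$. The conjugations by $e^{uA}$ in $\mathcal R_n$ can be moved onto the state and the observable. They amount to a further finite-range evolution of bounded strength and duration, so Eq. (C1) applies with $y=C\lambda^{n+1}U$ and $v=CU$.

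In both designs, $J$ is a fixed multiple of $\lambda^4U$. The protocol therefore lasts at most $C\lambda^{-4}(1+J\tau)/U$, and dropping $\mathcal R_n$ changes $\langle O\rangle$ by at most

$$
C_n\|O\|\,\lambda^{\,n+1-4(d+1)}(1+J\tau)^{d+1}.\tag{C2}
$$

The Hamiltonian $H'-\mathcal R_n$ preserves $\mathcal G$. Taking $O$ to be the projector on a defect and $n=p+4d+3$ proves Eq. (17).

For the other bounds we take $n=4d+4$, so that (C2) is of first order in $\lambda$. The remaining evolution stays in $\mathcal G$. Projecting each term onto defect-free, maximal-spin states within its own support turns it into a finite-range operator of the link model, without increasing its norm.

### 3. Spin-1/2 links

As reference Hamiltonian we take $H_{\rm eff}$ during the static stage and zero during the ramps. Its local strength is $v\le CJ$.

During the ramps, $H^{(1)}$ acts on $\mathcal G$ as a constant plus local terms of size $O(\lambda^2U)$. Hence $y\le C\lambda^2U$ for a total time $2/(\lambda U)$. During the static stage, only orders $j\ge5$ differ from $H_{\rm eff}$, so $y\le C\lambda J$. Equation (C1) bounds the error by

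$$
C\|O\|\,(\lambda+\lambda J\tau)(1+J\tau)^d .
$$

Together with (C2), this proves Eq. (16).

### 4. Untruncated links

We embed $\mathcal G$ in the rotor Hilbert space and use $H_{\rm KS}$ as the reference during the static stage. Its electric term is on site, so again $v\le CJ$. The ramp estimate is unchanged, because now $\kappa=O(\lambda^2U)$.

It remains to control the growth of the electric field, in the spirit of Ref. [27]. For evolution under any Hamiltonian $H$,

$$
\frac{d}{ds}\|E_{rr'}\phi\|\le\big\|[H,E_{rr'}]\phi\big\| .
$$

During the static stage, only terms of order four and higher fail to commute with $E_{rr'}$ on $\mathcal G$. A bounded number of them touch the link. Each has norm $O(J)$ and changes the field by a bounded amount, so the right side is at most $CJ$. The ramps add $O(\lambda)$. Thus $\|E_{rr'}\phi\|\le\mathcal E+C(1+J\tau)$ throughout the protocol.

Orders $j\ge5$ have local norm $O(J/S)$. Combining this with Eq. (B10) gives

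$$
y\le \frac{CJ}{S}(1+\mathcal E)(1+J\tau).
$$

Integrating Eq. (C1) over the static stage, and adding the ramp error and (C2), proves Eq. (19).
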